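\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Distinguishing Tetramers from Trimer Thresholds in Collisions of Ultracold Feshbach Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a test of whether a narrow loss peak in dimer-dimer collisions can come from an atom-trimer threshold without a tetramer state. Symmetry does not decide this, since a threshold alone can give an exactly symmetric peak of contrast 5.8. In zero-range coupled-channel theory we prove that, as one descends from the top of any such peak, its width grows at least as the power $-16/9$ of the height above background. The exponent is optimal, and the law holds for any coupling strength, background loss, collision energy, and trimer lifetime. The Lorentzian profiles reported for Cs$_2$ violate it. We also bound how fast a loss rate can rise with temperature, for any number of nearby states. Within the same theory, the rise reported for Cs$_2$ requires a state with an intrinsic lifetime above 5\,$\mu$s.
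\end{abstract}

\maketitle

%==============================================================
\section{Introduction}
%==============================================================

Feshbach resonances are the main tool for controlling interactions between ultracold atoms \cite{Chin2010}. Their counterparts in molecule-molecule collisions offer access to four-atom states. Loss resonances have been seen with Cs$_2$ \cite{Chin2005,Ferlaino2010} and NaRb \cite{Wang2019} Feshbach molecules, and with NaLi in its triplet ground state \cite{Park2023}. The underlying spectra are very hard to calculate, so it matters what can be concluded from the loss signal alone.

Ferlaino \emph{et al.}\ \cite{Ferlaino2010} reported eight narrow Cs$_2$ resonances and left open whether they arise from tetramer or trimer states. They favored tetramers because the peaks are symmetric. They also found loss rates that grow roughly as $\sqrt T$, and took this as a hint of nearby thresholds.

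Both candidate mechanisms have been studied before. The line shape of an isolated decaying state is known \cite{Hutson2007}. The cusp at the opening of a channel goes back to Wigner \cite{Wigner1948} and has been analyzed most closely in hadron physics. There it was shown that a pronounced cusp needs a nearby pole \cite{Guo2015}, which may however be a virtual state. Dong, Guo, and Zou \cite{Dong2021} obtained the half-maximum width of the cusp for stable fragments, and later work classified the possible shapes \cite{Zhang2024,Sone2024}. Bound and virtual states are usually told apart by fits or by trained classifiers \cite{Sombillo2020}. We know of no earlier parameter-free inequality that does this for an unstable fragment and an interfering background.

In this Article, we derive such an inequality with its best exponent. In Sec.~\ref{sec_overview}, we recall the observations and set up the theory. In Sec.~\ref{sec_res}, we show that symmetry is not a sufficient criterion, prove the inequality, and apply it to cesium. In Sec.~\ref{sec_T}, we turn the temperature dependence into a lifetime bound. In Sec.~\ref{sec_outlook}, we discuss what remains open.

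%==============================================================
\section{Dimer-dimer collisions near a threshold}\label{sec_overview}
%==============================================================

\subsection{Cesium dimers: brief history}

The first Cs$_2$ resonances were found near 13\,G in the state $6g(6)$ \cite{Chin2005}; we use the state labels of Ref.~\cite{Ferlaino2010}. That work added three resonances in this state and three in the state $6s$. Lorentzian fits gave widths from 5 to 31\,mG, and the rate coefficient typically rose by a factor of about 5 on resonance.

The temperature dependence was first seen for $6s$ halo dimers \cite{Ferlaino2008}, and then for $6g(6)$ at fields from 25 to 45\,G \cite{Ferlaino2010}. D'Incao \emph{et al.}\ \cite{Dincao2009} fitted the halo data with a model in which an atom-trimer channel opens just above the entrance threshold.

\subsection{Coupled-channel description}\label{ssec_model}

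We use the standard leading-order theory of coupled $s$-wave channels \cite{Cohen2004,Dong2021}. Channel 1 holds two identical dimers with reduced mass $\mu$ and collision energy $E=\hbar^2k^2/2\mu$. Nearby channels $c\ge2$ are kept explicitly, with distances scaled so that all reduced masses equal $\mu$. The radial functions at the origin obey
\begin{equation}
\psi=-A\psi',\qquad A=A^{\mathsf T},\qquad \Im A\le0 .
\label{bc}
\end{equation}
The negative semidefinite matrix $\Im A$ describes relaxation into all distant channels. The approximation consists in taking $A$ constant over the narrow range of fields and energies considered. Otherwise $A$ is arbitrary.

Let channel $c$ have threshold $\Delta_c$, and let its fragments decay at the rate $\Gamma_c/\hbar\ge0$. Following Ref.~\cite{Braaten2007}, we include the decay through a complex threshold. Then $\psi_c'=L_c\psi_c$, with $L_c=-\kappa_c$ and
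\begin{equation}
\hbar\kappa_c=\sqrt{-2\mu(E-\Delta_c+i\Gamma_c/2)},
\label{kappa}
\end{equation}
where $\Re\kappa_c\ge0$ and $\Im\kappa_c\le0$.

We normalize $\psi_1'=1$ and write $\psi_1=-a$ and $\beta=-\Im a$. The elastic $S$-matrix element and the loss probability are
\begin{equation}
S=\frac{1-ika}{1+ika},\qquad P=1-|S|^2=\frac{4k\beta}{|1+ika|^2}.
\label{SP}
\end{equation}
The measured rate coefficient $\alpha$ is the thermal average of $K=2\pi\hbar P/\mu k$. In the Wigner limit $k\to0$ it equals $8\pi\hbar\beta/\mu$.

Equation~(\ref{bc}) gives $\Im(\psi^\dagger\psi')=\psi'^\dagger(\Im A)\psi'\le0$, that is,
\begin{equation}
\beta\ge\sum_{c\ge2}|\psi_c|^2\,\Im L_c .
\label{flux}
\end{equation}
Hence $|S|\le1$ whenever all $\Im L_c\ge0$.

\subsection{Bare thresholds and tetramers}

Consider one atom-trimer channel, and drop its index. Solving Eq.~(\ref{bc}) gives
\begin{equation}
a=A_{11}+\frac{\kappa A_{12}^2}{1-\kappa A_{22}} .
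\label{akappa}
\end{equation}
Therefore $S=S_\infty+\rho/(\kappa-\kappa_p)$, with constants $S_\infty$, $\rho$, and
\begin{equation}
\frac1{\kappa_p}=A_{22}-\frac{ikA_{12}^2}{1+ikA_{11}} .
\end{equation}
This is the complex atom-trimer scattering length. If it vanishes, or if $A_{12}=0$, the loss has no peak, and we leave these cases aside. Since $|S|\le1$ for $\Im\kappa<0$, we have $\Im\kappa_p\ge0$ and $|S_\infty|\le1$.

If $\Re\kappa_p>0$, the atom-trimer wave function $e^{-\kappa_pr}$ at the pole decays with distance. The pole then lies on the physical sheet of this channel and is a quasibound \emph{tetramer}. If $\Re\kappa_p\le0$, there is no such state, and we speak of a \emph{bare threshold}. This includes virtual states arbitrarily close to threshold.

Write $\kappa=u-iv$ with $u,v\ge0$. Equation~(\ref{kappa}) becomes
\begin{equation}
v^2-u^2=x\equiv\frac{2\mu(E-\Delta)}{\hbar^2},\quad uv=\gamma\equiv\frac{\mu\Gamma}{2\hbar^2}.
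\label{hyp}
\end{equation}
Across a narrow line, the detuning $x$ is linear in the magnetic field. A field scan thus moves the point $(u,v)$ along a hyperbola in the first quadrant.

Write also $\kappa_p=-g_u+ig_v$ and $\bm w=(u+g_u,v+g_v)$. A bare threshold has $g_u,g_v\ge0$, so its pole lies in the opposite quadrant. Expanding $1-|S|^2$ shows that $P$ has the form
\begin{equation}
f=f_\infty+\frac{\bm n\cdot\bm w-n_0}{|\bm w|^2},\qquad f_\infty\ge0,\quad n_0\ge0,
\label{form}
\end{equation}
with a constant real vector $\bm n$ and $n_0=|\rho|^2$. In the Wigner limit, Eq.~(\ref{akappa}) gives the same form for $\beta$, with $n_0=0$. Below, $f(x)$ denotes either loss signal, and $f_\infty$ is its background.

%==============================================================
\section{Shapes of dimer-dimer resonances}\label{sec_res}
%==============================================================

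\subsection{A symmetric peak without a tetramer}

The atom-trimer continuum lies on one side of its threshold, which makes an asymmetric line seem natural. Interference with the background loss can, however, remove the asymmetry. For any length $\ell>0$, take
\begin{equation}
A=\ell\begin{pmatrix}-i(1+\sqrt2)/2& e^{3\pi i/8}\\ e^{3\pi i/8}&-e^{i\pi/4}\end{pmatrix}.
\label{exA}
\end{equation}
The matrix $-\Im A$ has positive diagonal elements and zero determinant, so $A$ is admissible. In the Wigner limit $\kappa_p=e^{3\pi i/4}/\ell$, so the threshold is bare. Equation~(\ref{akappa}) gives
\begin{equation}
\frac\beta\ell=\frac{\sqrt2-1}{2}+\Re\frac{1}{1+\kappa\ell e^{i\pi/4}} .
\label{example}
\end{equation}
Reversing $x$ exchanges $u$ and $v$, which conjugates $\kappa e^{i\pi/4}$. The line is therefore exactly symmetric.

For $\Gamma=0$, the last term is $(1+z/\sqrt2)/(1+\sqrt2z+z^2)$ with $z=\ell|x|^{1/2}$. This is a single peak, as narrow as desired for large $\ell$. Its contrast, the ratio of peak to background, is $3+2\sqrt2\approx5.8$. A narrow symmetric peak of contrast 5 thus does not establish a tetramer.

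\subsection{The width-height law}

What a bare threshold cannot produce is a broad core together with short wings.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $f$ be the loss signal of a bare threshold. For $x_1<x_2<x_3<x_4$, define the core level, the wing level, and the width ratio by}
\begin{gather*}
f_c=\min_{x_2\le x\le x_3}f(x),\qquad f_w=\max\{f(x_1),f(x_4)\},\\
R=\frac{x_4-x_1}{x_3-x_2}.
\end{gather*}
\emph{If $f_c>f_w$, then}
\begin{equation}
f_c-f_\infty\le R^{9/16}\,(f_w-f_\infty),
\label{main}
\end{equation}
\emph{and the exponent cannot be lowered. In particular, whatever the background,}
\begin{equation}
f_c\le R^{9/16}f_w .
\label{free}
\end{equation}

Only ratios of loss rates and of field intervals enter. One needs to know neither the position of the threshold nor the magnetic moment or lifetime of the trimer.

\medskip
\noindent\emph{Proof.} We take $\gamma>0$; the case $\gamma=0$ follows by continuity.

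(i) \emph{Level curves.} By Eq.~(\ref{form}), the curve $f=f_\infty+\delta$ with $\delta\ne0$ is the circle $F=0$, where
\begin{align}
F&=|\bm w|^2-(\bm n\cdot\bm w-n_0)/\delta\nonumber\\
&\equiv u^2+v^2-c_1u-c_2v+c_0 .
\label{circle}
\end{align}
At the pole $\bm w=0$, this function takes the value
\begin{equation}
g_u^2+g_v^2+c_1g_u+c_2g_v+c_0=n_0/\delta .
\label{power}
\end{equation}
On the hyperbola $v=\gamma/u$,
\begin{equation}
u^2F=u^4-c_1u^3+c_0u^2-c_2\gamma u+\gamma^2 .
\label{quartic}
\end{equation}
If this quartic has four positive roots, then $c_0,c_1,c_2>0$, and Eq.~(\ref{power}) requires $n_0/\delta>0$. So no level below $f_\infty$ is attained four times.

It follows that $f_w\ge f_\infty$. Otherwise, since $f\to f_\infty$ as $x\to\pm\infty$, a level slightly above $f_w$ would be attained on both sides of $x_1$ and on both sides of $x_4$.

(ii) \emph{Width at a given level.} Let $f_w<f_\infty+\delta<f_c$, so that $\delta>0$. Let $W(\delta)$ be the length of the largest interval that contains $[x_2,x_3]$ and on which $f>f_\infty+\delta$. Then $W$ is nonincreasing, and
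\begin{equation}
x_3-x_2\le W\le x_4-x_1 .
\label{Wrange}
\end{equation}
As $f$ is a nonconstant rational function of $u$, the ends of the interval are simple roots of Eq.~(\ref{quartic}) for all but finitely many $\delta$. Call them $u_-$ (left end) and $u_+$ (right end), so that $u_->u_+$. Define
\begin{gather*}
s=u_-+u_+,\qquad d=u_--u_+,\qquad t=u_-u_+,\\
\lambda=\gamma/t,\qquad M=1+\lambda^2 .
\end{gather*}
Then $v_\pm=\lambda u_\mp$, and Eq.~(\ref{hyp}) gives $W=Msd$. The quartic factorizes as
\begin{equation}
u^2F=(u^2-su+t)(u^2+\xi u+\lambda^2t)
\label{factor}
\end{equation}
for some real $\xi$. Comparing coefficients, we find
\[
c_1=s-\xi,\qquad c_2=\lambda s-\xi/\lambda,\qquad c_0=Mt-s\xi .
\]

(iii) \emph{Position of the pole.} Put $G=g_u+\lambda g_v$ and $G'=g_u+g_v/\lambda$. For a bare threshold both are nonnegative, and $GG'\ge g_u^2+g_v^2$. Since $n_0/\delta\ge0$, Eq.~(\ref{power}) gives
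\begin{align*}
\xi(s+G')&\le g_u^2+g_v^2+sG+Mt\\
&\le(G+Mt/s)(s+G').
\end{align*}
Hence
\begin{equation}
\xi\le G+Mt/s .
\label{xi}
\end{equation}

(iv) \emph{Motion of the ends.} Along the hyperbola, $\partial x/\partial\ln u=-2|\kappa|^2$. At $u_\pm$, Eq.~(\ref{factor}) gives $\partial F/\partial\ln u=\mp d\,D_\pm$, where
\[
D_\pm=u_\pm+\lambda^2u_\mp+\xi .
\]
Both $D_\pm$ are positive, because the roots are simple and $F<0$ between them. On the circle, Eq.~(\ref{circle}) gives $\partial F/\partial\ln\delta=|\bm w|^2$. Implicit differentiation and the Cauchy-Schwarz inequality now yield
\begin{align}
-\frac{\mathrm dW}{\mathrm d\ln\delta}&=\frac2d\sum_\pm\frac{|\kappa_\pm|^2|\bm w_\pm|^2}{D_\pm}\nonumber\\
&\ge\frac2d\,\frac{\big(\sum_\pm|\kappa_\pm||\bm w_\pm|\big)^2}{D_-+D_+}.
\label{CS}
\end{align}
Set $y=t/s^2$ and $Y=G/(Ms)$, so that $0<y<1/4$, $Y\ge0$, and $d^2=s^2(1-4y)$. Then
\begin{align*}
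\sum_\pm|\kappa_\pm||\bm w_\pm|&\ge\sum_\pm(u_\pm,v_\pm)\cdot\bm w_\pm\\
&=Ms^2(1-2y+Y).
\end{align*}
By Eq.~(\ref{xi}),
\[
D_-+D_+=Ms+2\xi\le Ms(1+2y+2Y).
\]
Inserting both estimates into Eq.~(\ref{CS}) and dividing by $W=Msd$, we obtain
\begin{equation}
-\frac{\mathrm d\ln W}{\mathrm d\ln\delta}\ge\frac{2(1-2y+Y)^2}{(1-4y)(1+2y+2Y)}\ge\frac{16}9 .
\label{law}
\end{equation}
The last step follows from the identity
\begin{multline*}
9(1-2y+Y)^2-8(1-4y)(1+2y+2Y)\\
=(1-10y)^2+(2+28y)Y+9Y^2 .
\end{multline*}

(v) \emph{Integration.} At the finitely many exceptional levels, $W$ can only jump downward as $\delta$ increases. Thus $W\delta^{16/9}$ is nonincreasing over the whole range of $\delta$. Together with Eq.~(\ref{Wrange}), this proves Eq.~(\ref{main}). Equation~(\ref{free}) follows from $f_\infty\ge0$ and $R>1$.

(vi) \emph{Optimality.} In the example (\ref{example}), let $\gamma\ell^2\to\infty$. The excess over the background becomes proportional to $(u+v)/|\kappa|^2$. Thus $\delta^2\propto(|\kappa|^2+2\gamma)/|\kappa|^4$, with $|\kappa|^4=x^2+4\gamma^2$. With $\zeta=2\gamma/|\kappa|^2$ and $W=2|x|$, we find
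\[
-\frac{\mathrm d\ln\delta}{\mathrm d\ln W}=\frac{(1+2\zeta)(1-\zeta)}2 .
\]
This equals $9/16$ at $\zeta=1/4$. \hfill$\square$

\subsection{Broadening}

Theorem 1 includes lifetime broadening but refers to a fixed collision energy. In the Wigner limit, field noise and thermal motion replace $f$ by an average $\bar f$ over shifts of $x$. Two statements hold for this average.

First, suppose that the shifts fill an interval whose length $\sigma$ is smaller than each spacing $x_{j+1}-x_j$. Then Eqs.~(\ref{main}) and (\ref{free}) hold for $\bar f$, with $R$ replaced by
\begin{equation}
R_\sigma=\frac{x_4-x_1+\sigma}{x_3-x_2-\sigma}.
\label{Rsigma}
\end{equation}
To see this, center the interval of shifts at zero. Within $\sigma/2$ of each of $x_2$ and $x_3$ there is a point with $f\ge\bar f_c$. Within $\sigma/2$ of each of $x_1$ and $x_4$ there is one with $f\le\bar f_w$. Since $n_0=0$, step (i) shows that no level other than $f_\infty$ can be attained four times. So $f\ge\bar f_c$ also between the two inner points, and Theorem 1 applies to the four new points.

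Second, no distribution of shifts with a finite first moment removes the wings. This covers the thermal distribution. Write $f-f_\infty=\Im[\chi/(\kappa-\kappa_p)]$ with a constant $\chi$, and let $\bar\delta=\bar f-f_\infty$. Then $|x|^{1/2}\bar\delta$ tends to $\Re\chi$ as $x\to+\infty$ and to $\Im\chi$ as $x\to-\infty$.

For a bare threshold, $|\kappa-\kappa_p|\ge|\kappa|\ge|x|^{1/2}$. The integral of $|x|^{-1/2}$ over any interval $I$ is at most $\sqrt{8|I|}$. Hence, for every $I$,
\begin{equation}
\lim_{x\to\infty}x\big[\bar\delta(x)^2+\bar\delta(-x)^2\big]\ge\frac1{8|I|}\Big(\int_I\bar\delta\,\mathrm dx\Big)^2 .
\end{equation}
For a Lorentzian, the left-hand side is zero.

\subsection{Application to cesium}

Two-body decay at constant temperature gives $1/N-1/N_0\propto\alpha$, where $N_0$ and $N$ are the initial and final molecule numbers. The test therefore needs no density calibration. The same relation maps a Lorentzian dip in $N$ onto a narrower Lorentzian peak in $\alpha$. The fits of Ref.~\cite{Ferlaino2010} thus correspond to
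\begin{equation}
\alpha=\alpha_{\rm bg}\Big(1+\frac{C-1}{1+X^2}\Big),
\label{lor}
\end{equation}
where $X$ is the detuning in half widths and $C\approx5$.

Between one half and one tenth of its height above background, a Lorentzian widens by a factor of 3. By Eq.~(\ref{law}), a bare threshold must widen by at least $5^{16/9}\approx17$. Table~\ref{tab} gives the corresponding four-point test and the errors that it tolerates.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{l|cc}
 & Eq.~(\ref{main}), $f_\infty\leftrightarrow\alpha_{\rm bg}$ & Eq.~(\ref{free})\\
\hline
bound on core/wing ratio & 1.86 & 1.86\\
Lorentzian, $C=5$ & 5 & 2.14\\
tolerated error per level & 11\% of peak excess & 7\%\\
tolerated $\sigma$ (half widths) & 1.5 & 0.35
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}The profile (\ref{lor}) tested at $X=\pm1$ and $\pm3$. The first column identifies the fitted baseline with the true background; the second makes no assumption about the background. Each tolerance applies when the other error is absent.}
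\end{table}

A fitted baseline could be raised by a slowly decaying tail, which is why Eq.~(\ref{free}) is useful. The largest value of $-\mathrm d\ln\alpha/\mathrm d\ln X$ for Eq.~(\ref{lor}) is $2(\sqrt C-1)/(\sqrt C+1)$, reached at $X^2=\sqrt C$. It exceeds $9/16$ if
\begin{equation}
C>(41/23)^2\approx3.2 .
\end{equation}
Above this contrast, the central few half widths of a Lorentzian already exclude a bare threshold.

No bare threshold can therefore produce the reported profiles. With at most one threshold inside the line, two possibilities remain. Either $\Re\kappa_p>0$, which is a tetramer bound in the atom-trimer channel. Or $A$ itself varies within a few milligauss, which is the signature of a tetramer in some other channel.

This application has three limitations. First, we have used the published fits, not the raw data, and the residuals must be compared with Table~\ref{tab}. The quoted field resolution of about 10\,mG is comparable to the half widths. If all of it is true broadening, only Eq.~(\ref{main}) is conclusive, and only for the wider lines. Second, we have not covered thermal averaging beyond the Wigner limit, or several thresholds that cross within one linewidth.

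Third, the scan must be narrow on the energy scales of the dimers. A scan of $\pm30$\,mG shifts a threshold by $\pm h\times42$\,kHz per Bohr magneton of relative moment. For the 20.24-G line and the $6g(6)$ lines, the binding and van der Waals energies are about $h\times0.5$\,MHz or more. For the two lines in the halo regime, the binding energy is only about $h\times100$\,kHz or less, so the theory applies there only for small relative moments.

%==============================================================
\section{Limits on the temperature dependence of loss}\label{sec_T}
%==============================================================

For constant $a$, the rate $K\propto\beta/(1+2k\beta+k^2|a|^2)$ falls with energy. A rising rate thus needs a nearby state, as argued in Refs.~\cite{Ferlaino2010,Dincao2009}. We now ask how long this state must live. Lifetimes have been estimated before from the width and contrast of a resonance \cite{Park2023}. The following bound needs neither a resonance nor a magnetic moment.

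We allow any number of partners $c\ge2$ in Eq.~(\ref{bc}). Each is either a channel as in Eq.~(\ref{kappa}) or a discrete tetramer level. For a level, $L_c$ is a positive constant times $E-\Delta_c+i\Gamma_c/2$, which produces a Breit-Wigner term in $a$. For an atom-trimer channel, $\Gamma_c$ is the width of the free trimer. For a level, it is the part of the width that does not interfere with other loss paths; the rest belongs to $\Im A$. We call $\hbar/\Gamma_c$ the intrinsic lifetime.

Let $Q_c=-\Delta_c$ be the energy release of an exothermic channel, and set $Q_c=0$ for all other partners.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $E_*=\min_c\max\{\Gamma_c/2,\,2Q_c\}$. For $T_1<T_2<E_*/k_B$,}
\begin{equation}
\frac{\alpha(T_2)}{\alpha(T_1)}\le\left(\frac{E_*-k_BT_1}{E_*-k_BT_2}\right)^{3/2}.
\label{Tbound}
\end{equation}
\emph{Moreover, if every partner is a channel with $\Delta_c\le0$, then $\alpha(T)/\sqrt T$ is nonincreasing at all $T$.}

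\medskip
\noindent\emph{Proof.} The argument is a form of the Schwarz-Pick lemma. In both cases all $\Im L_c>0$ for $E>0$. The flux argument behind Eq.~(\ref{flux}) then excludes a nonzero solution with $\psi_1'=0$, so the normalized solution exists and is smooth in $E$.

Since $A$ is symmetric, any two solutions satisfy $\psi^{\mathsf T}\tilde\psi'=\tilde\psi^{\mathsf T}\psi'$. For neighboring energies this gives $\mathrm da=-\sum_c\psi_c^2\,\mathrm dL_c$. With Eq.~(\ref{flux}),
\[
\frac{|\mathrm da|}{\beta}\le\max_c\frac{|\mathrm dL_c|}{\Im L_c}.
\]
At fixed $k$, Eq.~(\ref{SP}) gives $|\mathrm dP|\le2|\mathrm dS|=P|\mathrm da|/\beta$. At fixed $a$, $K$ decreases with $k$. Therefore
\begin{equation}
\frac{\mathrm d\ln K}{\mathrm dE}\le\max_c\frac{|\mathrm dL_c/\mathrm dE|}{\Im L_c}.
\label{slope}
\end{equation}
For a level, the ratio on the right is $2/\Gamma_c$. For a channel it is $\mu/(\hbar^2|\kappa_c|v_c)$. Equation~(\ref{hyp}) gives $|\kappa|v\ge uv=\gamma$ and $|\kappa|v\ge v^2\ge x$. The ratio is thus at most $2/\Gamma_c$, and for $\Delta_c\le0$ it is also at most $1/[2(E+Q_c)]$.

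It follows that $\tilde K=Ke^{-E/E_*}$ is nonincreasing. The Maxwell average is
\[
\langle K\rangle_T=\frac2{\sqrt\pi}\int_0^\infty K(k_BTz)\,z^{1/2}e^{-z}\,\mathrm dz .
\]
With $T'=T/(1-k_BT/E_*)$, a change of variable gives $\alpha(T)=(T'/T)^{3/2}\langle\tilde K\rangle_{T'}$. The last factor is nonincreasing in $T$, which proves Eq.~(\ref{Tbound}).

If all partners are channels with $\Delta_c\le0$, Eq.~(\ref{slope}) shows that $K/\sqrt E$ is nonincreasing. The same integral then proves the second statement. \hfill$\square$

\medskip
Both slope bounds are approached at weak coupling. The value $2/\Gamma$ is the logarithmic slope of a Lorentzian at half maximum. The value $1/(2E)$ belongs to a stable channel degenerate with the entrance channel: for $A_{11}=A_{22}=0$ and real $A_{12}$, Eq.~(\ref{akappa}) gives $\beta=kA_{12}^2$. The observed $\sqrt T$ law is thus the fastest rise that open channels can produce. It does not by itself require a threshold above the entrance energy.

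The experiment covered temperatures from 40 to 300\,nK \cite{Ferlaino2010}, over which a $\sqrt T$ law gives a factor of 2.7. We assume only that $\alpha$ doubles within this range. Equation~(\ref{Tbound}) then requires $E_*<k_B\times0.75\,\mu$K. Hence at least one partner satisfies both
\begin{equation}
\hbar/\Gamma_c>5\,\mu{\rm s}\quad\text{and}\quad Q_c<h\times8\,{\rm kHz}.
\end{equation}
In particular, if the trimer proposed in Ref.~\cite{Dincao2009} is the only partner, it must live longer than 5\,$\mu$s, wherever it lies and however strongly it couples. For halo dimers, the neglected range corrections are governed by the ratio of $k_BT$ to the binding energy, which reaches about 0.1.

%==============================================================
\section{Conclusion and outlook}\label{sec_outlook}
%==============================================================

We have replaced two qualitative arguments of Ref.~\cite{Ferlaino2010} by inequalities that are exact in zero-range theory. A trimer threshold can imitate the symmetry, width, and contrast of the Cs$_2$ resonances, but not their reported Lorentzian profiles. The temperature dependence requires a partner with an intrinsic lifetime of at least several microseconds.

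A scan of one cesium line with milligauss resolution and rates accurate to a few percent would make the first test independent of any fit. The test uses nothing specific to cesium or to trimers, so it applies to any loss peak that might come from an $s$-wave two-fragment threshold. It works in one direction only: a line that satisfies Eq.~(\ref{main}) may still contain a tetramer.

We have not identified the partner of the state $6g(6)$. If a single exothermic channel doubles the rate at all fields from 25 to 45\,G, its mean relative magnetic moment is below $3\times10^{-4}$ Bohr magnetons. We conjecture that the partner is a pair of dimers with the same spin state and reoriented rotation, $(m_\ell,-m_\ell)$ in place of $(0,0)$. Such a pair would follow the entrance threshold without fine tuning of its moment. A two-body calculation of the splitting between these sublevels would test the conjecture.

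\end{document}
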